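\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title{\scshape Acyclic cubical $\omega$-groupoids from convergence,\\ by filling boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract --}
Malbos, Massacrier and Struth have shown that the higher branchings of a convergent abstract rewriting system generate an acyclic cubical $\omega$-groupoid, and that generators of dimension at most two suffice. We give one short proof of both results. It contains a single pasting of higher cubes, which shows from the axioms that open boxes have fillers. It follows that the cones in any cubical $\omega$-groupoid form an acyclic $\omega$-groupoid. A pairing of the branchings then exhibits the free $\omega$-groupoid as a retract of its $\omega$-groupoid of cones. The proof needs no folding maps, no formulas for a contraction and no elimination of generators.

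\medskip
\textbf{M.S.C. 2020 --} 18N30, 68Q42.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a convergent abstract rewriting system, any $k$ rewriting steps with a common source can be continued to a common normal form, and the resulting diagram has the shape of a $k$-cube. Malbos, Massacrier and Struth take these cubes as the generators of a cubical $\omega$-groupoid. They prove that this groupoid is acyclic: every hollow cube of dimension at least two can be filled~\cite[Thm.~5.2.8]{MMS}. They also show that one can discard all generators above dimension two, and all squares except those comparing a step with the one preferred by a normalisation strategy~\cite[Thm.~5.3.2]{MMS}. How much calculation with cubes do these results require?

They belong to a line of work that starts with Squier's construction of homotopy bases from confluence diagrams~\cite{SOK}. Guiraud and Malbos have extended that construction to all dimensions in the globular setting~\cite{GM}. In low dimensions, Lucas has given a cubical version~\cite{Lucas}, and Kraus and von Raumer a version for abstract rewriting in type theory~\cite{KvR}.

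The proof in~\cite{MMS}, the only one we know, has three parts. The first shows that an $\omega$-groupoid with a contraction is acyclic, using the folding maps of Al-Agl, Brown and Steiner~\cite{ABS} and corresponding unfolding maps. The second defines a contraction by explicit formulas and computes all their faces. The third removes generators, by explicit pastings in dimensions two and three and by a result of Higgins on thin cells~\cite{Higgins} in higher dimensions.

Here one fact replaces all three parts: a hollow cube with one face missing, called a \emph{box}, can always be filled. We apply it to \emph{cones}, which are cubes joining a cell, their base, to a single point. A hollow cube of cones is just a box whose base is missing, so cones form an acyclic $\omega$-groupoid. It remains to choose a cone over each generator. The generators other than the normal forms come in pairs $(a,a^\sharp)$, where the branching $a^\sharp$ is obtained by adding the preferred step to the branching $a$, and has $a$ as a face. Once cones over the other faces of $a^\sharp$ are known, we again have a box. Its filler is a cone over $a^\sharp$, and the face that was missing is a cone over $a$. The small set of generators is closed under the same pairing, so it needs no separate treatment.

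The ingredients are classical. Brown and Higgins have proved that boxes in an $\omega$-groupoid have unique thin fillers~\cite[Prop.~7.2]{BH81}. We need only existence, and we prove it directly by correcting one face at a time, as Moore did for simplicial groups~\cite{Moore}; see Tonks~\cite{Tonks} for cubical groups. Cones lie in the path $\omega$-groupoid of Brown and Higgins~\cite{BH87}, and obtaining a deformation by lifting into a path object is a standard argument of homotopical algebra~\cite{Quillen}. Pairings of cells were applied to rewriting by K.~S.~Brown under the name of collapsing schemes~\cite{Brown}, and they underlie Forman's discrete Morse theory~\cite{Forman}. Moss has related them to horn filling~\cite{Moss}, and Henry has recently used this relation for rewriting in quasicategories~\cite{Henry}. Our particular pairing is implicit in the case distinction of~\cite[\S5.2.4]{MMS}. The contribution of this note is the proof obtained by combining these ideas. It takes only definitions from the literature.

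Section~\ref{S:Prelim} fixes the notation. Section~\ref{S:Cones} treats boxes and cones, and recovers the acyclicity of contracting $\omega$-groupoids. Section~\ref{S:Rewriting} shows that polygraphs with a collapsing scheme generate acyclic $\omega$-groupoids. Both results of~\cite{MMS} quoted above are then cases of Theorem~\ref{T:Main}.

\section{Preliminaries on cubical groupoids}
\label{S:Prelim}

We use the cubical categories with connections of~\cite{ABS}, in the notation of~\cite{MMS}. The letters $\alpha,\beta$ denote signs, and compositions are written in diagrammatic order.

\subsection{Cubical $\omega$-groupoids}

\subsubsection{Operations and their faces}

An \emph{$\omega$-groupoid} $\C$ has a set $\C_k$ of $k$-cells for each $k\geq0$. For $1\leq i\leq k$, the $k$-cells are the arrows of a groupoid with object set $\C_{k-1}$, source and target maps $\partial_i^-$ and $\partial_i^+$, identities $\eps_i$, composition $\circ_i$ and inversion $R_i$. The $\partial_i^\alpha$ are called \emph{faces} and the $\eps_i$ \emph{degeneracies}. There are also \emph{connections} $\Gamma_l^\alpha:\C_{k-1}\to\C_k$ for $1\leq l<k$.

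For $h\neq i$, let $h|i$ be the number of direction $h$ after direction $i$ has been deleted. Thus $h|i=h$ if $h<i$, and $h|i=h-1$ if $h>i$. The axioms for faces state that, for $h\neq i$,
\begin{gather}
\partial_{h|i}^\beta\,\partial_i^\alpha=\partial_{i|h}^\alpha\,\partial_h^\beta,
\label{E:Faces}\\
\partial_h^\beta(a\circ_i b)=\partial_h^\beta a\circ_{i|h}\partial_h^\beta b,
\qquad
\partial_h^\beta\,\eps_i=\eps_{i|h}\,\partial_{h|i}^\beta,
\label{E:Comp}
\end{gather}
and that
\begin{equation}
\label{E:Conn}
\partial_h^\beta\,\Gamma_l^\alpha=
\begin{cases}
\Gamma_{l-1}^\alpha\partial_h^\beta & \text{if } h<l,\\
\mathrm{id} & \text{if } h\in\{l,l+1\} \text{ and } \beta=\alpha,\\
\eps_l\partial_l^\beta & \text{if } h\in\{l,l+1\} \text{ and } \beta\neq\alpha,\\
\Gamma_l^\alpha\partial_{h-1}^\beta & \text{if } h>l+1.
\end{cases}
\end{equation}
By~\eqref{E:Comp}, $\partial_h^\beta$ is a morphism of groupoids, so $\partial_h^\beta R_i=R_{i|h}\partial_h^\beta$. The other axioms are recalled in Appendix~\ref{A:Axioms}. A \emph{functor} is a dimension-preserving map that commutes with all operations. We write $\C_{\leq k}$ for the truncation of $\C$ to dimensions at most $k$.

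\subsubsection{Constant cells}
\label{SSS:Constant}

The \emph{constant} $k$-cell at a $0$-cell $z$ is $z^{(k)}=\eps_1\cdots\eps_1z$. The axioms $\eps_{j+1}\eps_1=\eps_1\eps_j$ and $\Gamma_i^\alpha\eps_i=\eps_i\eps_i$ give $\eps_iz^{(k)}=z^{(k+1)}$ and $\Gamma_i^\alpha z^{(k)}=z^{(k+1)}$ for every admissible $i$. In particular, constant cells are identities in every direction. Hence the constant cells at $z$ are closed under all operations.

\subsection{Squares, boxes and acyclicity}

\subsubsection{Squares and boxes}

Let $k\geq0$. A \emph{$k$-square} is a family of $k$-cells $B_i^\alpha$, indexed by the \emph{positions} $(i,\alpha)$ with $1\leq i\leq k+1$, such that
\begin{equation}
\label{E:Square}
\partial_{h|i}^\beta B_i^\alpha=\partial_{i|h}^\alpha B_h^\beta
\qquad(h\neq i).
\end{equation}
A \emph{$k$-box open at $(m,-)$} is defined in the same way, with the position $(m,-)$ left out. All our boxes are open at a negative position. A \emph{filler} of a $k$-square or $k$-box $B$ is a $(k+1)$-cell $c$ with $\partial_i^\alpha c=B_i^\alpha$ at every position of $B$. By~\eqref{E:Faces}, the faces of a $(k+1)$-cell $c$ form a $k$-square $\partial c$.

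\subsubsection{Acyclicity}

An $\omega$-groupoid is \emph{acyclic} if all its $k$-squares with $k\geq1$ have fillers. The wording of~\cite[\S3.2.1]{MMS} also includes $k=0$, although the proof of acyclicity given there concerns $k\geq1$. A $0$-square is an arbitrary pair of $0$-cells, so this case expresses connectedness, which fails for a rewriting system with two normal forms. Theorem~\ref{T:Main} says exactly which $0$-squares have fillers.

\section{Cones and acyclicity}
\label{S:Cones}

In this section, $\C$ is an arbitrary $\omega$-groupoid. We first fill its boxes and then deduce a criterion for acyclicity, Theorem~\ref{T:Retract}.

\subsection{Filling boxes}

Suppose that the face $u=\partial_i^+c$ of a cell $c$ is to be changed into $v$. Two connections can do this, at the price of changing one face in an adjacent direction $j$. In the following diagram, direction $i$ points to the right and direction $j$ downwards.
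\[
\begin{tikzcd}[column sep=5em,row sep=3.5em]
\cdot \ar[r] \ar[d] \ar[dr,phantom,"c"]
& \cdot \ar[r,"u"] \ar[d,"u"'] \ar[dr,phantom,"\Gamma^-u"]
& \cdot \ar[d,equal] \ar[dr,phantom,"R_i\Gamma^-v"]
& \cdot \ar[l,"v"'] \ar[d,"v"] \\
\cdot \ar[r] & \cdot \ar[r,equal] & \cdot \ar[r,equal] & \cdot
\end{tikzcd}
\]
We treat the faces in an order such that, at each step, the bottom face has already been corrected and the top face has not.

\begin{lemma}
\label{L:Box}
Every box in $\C$ has a filler.
\end{lemma}

\begin{proof}
Let $B$ be an $(n-1)$-box open at $(m,-)$. List its positions in the order
\[
(1,+),(2,+),\dots,(n,+),\quad
(n,-),(n-1,-),\dots,(m+1,-),\quad
(1,-),(2,-),\dots,(m-1,-).
\]
The $n$-cell $\eps_1B_1^+$ agrees with $B$ at the first position. Let $(i,\alpha)$ be a later position, $J$ the set of positions preceding it, and $c$ an $n$-cell that agrees with $B$ on $J$. It suffices to find an $n$-cell that agrees with $B$ on $J$ and at $(i,\alpha)$.

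Put $j=i+1$ if $\alpha=-$ and $i<m$, and $j=i-1$ otherwise. Then $(j,+)\in J$ and $(j,-)\notin J$. Let $l=\min(i,j)=j|i$, $u=\partial_i^\alpha c$ and $v=B_i^\alpha$. For $(h,\beta)\in J$ with $h\neq i$, equations~\eqref{E:Faces} and~\eqref{E:Square} give
\[
\partial_{h|i}^\beta u
=\partial_{i|h}^\alpha\partial_h^\beta c
=\partial_{i|h}^\alpha B_h^\beta
=\partial_{h|i}^\beta v.
\]
Since $(h,\beta)\neq(j,-)$, equation~\eqref{E:Conn} expresses $\partial_h^\beta\Gamma_l^-$ as $\partial_{h|i}^\beta$ followed by a connection or a degeneracy. Therefore
\begin{equation}
\label{E:Agree}
\partial_h^\beta\Gamma_l^-u=\partial_h^\beta\Gamma_l^-v
\qquad\text{for all $(h,\beta)\in J$ with $h\neq i$.}
\end{equation}
This applies to $(j,+)$, and $\partial_i^+\Gamma_l^-=\partial_j^+\Gamma_l^-$. So we can form
\[
d=\Gamma_l^-u\circ_iR_i\Gamma_l^-v,
\]
which satisfies $\partial_i^-d=u$ and $\partial_i^+d=v$. Replace $c$ by $c\circ_id$ if $\alpha=+$, and by $R_id\circ_ic$ if $\alpha=-$. The face at $(i,\alpha)$ becomes $v$, and the opposite face is unchanged. For $(h,\beta)\in J$ with $h\neq i$, the cell $\partial_h^\beta d$ is an identity for $\circ_{i|h}$ by~\eqref{E:Comp} and~\eqref{E:Agree}. So the face at $(h,\beta)$ is unchanged as well.
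\end{proof}

\subsection{The $\omega$-groupoid of cones}

\subsubsection{Cones}

A \emph{$k$-cone} in $\C$ is a $(k+1)$-cell $c$ such that $\partial_1^+c=z^{(k)}$ for some $0$-cell $z$. We call $z$ its \emph{apex} and $p(c)=\partial_1^-c$ its \emph{base}.

The axioms of $\omega$-groupoids are preserved when all dimensions and directions are raised by one. Thus the sets $\C_{k+1}$, with the operations $\partial_{i+1}^\alpha$, $\eps_{i+1}$, $\Gamma_{i+1}^\alpha$, $\circ_{i+1}$ and $R_{i+1}$ in direction $i$, are the sets of $k$-cells of an $\omega$-groupoid. By~\eqref{E:Faces}--\eqref{E:Conn}, the maps $\partial_1^-$ and $\partial_1^+$ are functors from this $\omega$-groupoid to $\C$. So by \S\ref{SSS:Constant} the cones form a sub-$\omega$-groupoid $\K$, whose operations preserve apexes, and
\[
p:\K\to\C
\]
is a functor. We write $\dot\partial_i^\alpha=\partial_{i+1}^\alpha$ for the face maps of $\K$.

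\begin{proposition}
\label{P:Cones}
The $\omega$-groupoid $\K$ has the following properties.
\begin{enumerate}
\item It is acyclic.
\item Let $B$ be a $k$-box in $\K$ open at $(1,-)$, with $k\geq0$, and let $A$ be a filler of $p(B)$ in $\C$. Then $B$ has a filler $c$ in $\K$ with $p(c)=A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be a $k$-square in $\K$ with $k\geq1$, or a box as in (ii). All its members have the same apex $z$. Indeed, for $k\geq1$ any two members in different directions share a face, and a $0$-box has only one member. Define $(k+1)$-cells of $\C$ by
\[
D_1^+=z^{(k+1)},\qquad D_{i+1}^\alpha=B_i^\alpha,
\qquad\text{and, in case (ii),}\qquad D_1^-=A.
\]
The equations~\eqref{E:Square} for $D$ that do not involve direction $1$ are those for $B$. The others hold because
\[
\partial_1^+B_i^\alpha=z^{(k)}=\partial_i^\alpha z^{(k+1)}
\qquad\text{and, in case (ii),}\qquad
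\partial_1^-B_i^\alpha=p(B_i^\alpha)=\partial_i^\alpha A.
\]
So $D$ is a box in $\C$, open at $(1,-)$ in case (i) and at $(2,-)$ in case (ii). By Lemma~\ref{L:Box} it has a filler. This is a cone that fills $B$ in $\K$, and in case (ii) its base is $A$.
\end{proof}

\begin{theorem}
\label{T:Retract}
If there is a functor $s:\C\to\K$ with $ps=\mathrm{id}$, then $\C$ is acyclic.
\end{theorem}

\begin{proof}
Let $S$ be a $k$-square in $\C$ with $k\geq1$. The square $s(S)$ has a filler $c$ by Proposition~\ref{P:Cones}(i), and $p(c)$ fills $S$.
\end{proof}

A contraction of $\C$ in the sense of~\cite[\S3.1.5]{MMS} is such a functor $s$, subject to further normalisation conditions. Theorem~\ref{T:Retract} therefore includes~\cite[Thm.~3.2.5]{MMS}, the acyclicity of contracting $\omega$-groupoids.

\section{Collapsing schemes in abstract rewriting}
\label{S:Rewriting}

We now construct the functor $s$ for free $\omega$-groupoids whose generators can be paired off, and then pair off the branchings of a convergent rewriting system.

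\subsection{Polygraphs, collapsing schemes and acyclicity}

\subsubsection{Polygraphs}
\label{SSS:Polygraphs}

By a \emph{polygraph} $P$ we mean a cubical $(\omega,0)$-polygraph~\cite[\S5.1.1]{MMS}. It consists of sets $P_k$ of \emph{$k$-generators}, and it is defined by recursion on $k$ together with its free $\omega$-groupoid $P^\top$. The $0$-cells are the $0$-generators. For $k\geq1$, each $k$-generator $a$ comes with a $(k-1)$-square $\partial a$ in $P^\top_{\leq k-1}$, and $P^\top_{\leq k}$ is obtained by freely adjoining the $k$-generators as fillers of these squares.

Freeness means the following. Given an $\omega$-groupoid $\D$, a functor $s:P^\top_{\leq k-1}\to\D_{\leq k-1}$ and a filler $s(a)$ of $s(\partial a)$ for each $a\in P_k$, there is a unique functor $P^\top_{\leq k}\to\D_{\leq k}$ extending these data.

For $Y\subseteq P_k$, let $\langle Y\rangle$ be the set of $k$-cells that can be expressed, by compositions and inversions, in terms of elements of $Y$ and of degeneracies and connections of $(k-1)$-cells. For $k=0$ this is just $Y$. Every $k$-cell belongs to $\langle P_k\rangle$.

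\subsubsection{Collapsing schemes}
\label{SSS:Schemes}

The following notion adapts that of~\cite{Brown}, in the case where only $0$-generators remain unpaired. A \emph{collapsing scheme} on $P$ consists of a set of generators, called \emph{redundant}, a well-founded strict order $\prec$ on this set, and a bijection $a\mapsto a^\sharp$ from this set onto the set of non-redundant generators of positive dimension. For each redundant $k$-generator $a$, we require that
\begin{enumerate}
\item $a^\sharp$ has dimension $k+1$ and $\partial_1^-a^\sharp=a$;
\item $\partial_i^\alpha a^\sharp\in\langle Y_a\rangle$ for all $(i,\alpha)\neq(1,-)$, where $Y_a$ is the set of $k$-generators $b$ that are non-redundant or satisfy $b\prec a$.
\end{enumerate}

\begin{theorem}
\label{T:Collapse}
If a polygraph $P$ has a collapsing scheme, then $P^\top$ is acyclic.
\end{theorem}

\begin{proof}
Let $\K$ be the $\omega$-groupoid of cones in $P^\top$. By Theorem~\ref{T:Retract}, it suffices to construct a functor $s:P^\top\to\K$ with $ps=\mathrm{id}$. Once $s$ is defined in dimensions below $k$, we call $c\in\K_k$ a \emph{lift} of a $k$-cell $b$ if
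\[
p(c)=b\qquad\text{and}\qquad
\dot\partial_i^\alpha c=s(\partial_i^\alpha b)\quad\text{for all $(i,\alpha)$.}
\]
We proceed by induction on $k$. The hypothesis is that $s$ is defined in dimensions below $k$, and that a lift has been chosen for each non-redundant $k$-generator. For $k=0$ we lift $z$ to the cone $\eps_1z$.

For the induction step, note that the degeneracies and connections of $s(e)$ in $\K$ lift those of a $(k-1)$-cell $e$. Moreover, lifts of composable cells are composable, and composites and inverses of lifts are lifts by~\eqref{E:Comp}. So if lifts have been chosen on $Y\subseteq P_k$, then evaluating in $\K$ an expression for $b\in\langle Y\rangle$ gives a lift of $b$.

We lift the redundant $k$-generators $a$ by recursion along $\prec$. Suppose that lifts have been chosen on $Y_a$. For each $(i,\alpha)\neq(1,-)$, choose an expression for $\partial_i^\alpha a^\sharp\in\langle Y_a\rangle$ and let $B_i^\alpha$ be the resulting lift. Since $\dot\partial_j^\beta B_i^\alpha=s(\partial_j^\beta\partial_i^\alpha a^\sharp)$, these cells form a box $B$ in $\K$ by~\eqref{E:Faces}, and $a^\sharp$ fills $p(B)$. Proposition~\ref{P:Cones}(ii) gives a filler $c_a$ of $B$ with $p(c_a)=a^\sharp$. We choose $\dot\partial_1^-c_a$ as the lift of $a$. It is one, because $p(\dot\partial_1^-c_a)=\partial_1^-a^\sharp=a$ and
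\[
\dot\partial_j^\beta\dot\partial_1^-c_a
=\dot\partial_1^-B_{j+1}^\beta
=s(\partial_1^-\partial_{j+1}^\beta a^\sharp)
=s(\partial_j^\beta a).
\]

All $k$-generators now have lifts. By freeness these extend $s$ to dimension $k$, and $ps=\mathrm{id}$ by uniqueness. Being a functor, $s$ sends $\partial_i^\alpha a^\sharp$ to $B_i^\alpha$ for $(i,\alpha)\neq(1,-)$, and it sends $\partial_1^-a^\sharp=a$ to $\dot\partial_1^-c_a$. Hence $c_a$ is a lift of $a^\sharp$. Every non-redundant $(k+1)$-generator is of the form $a^\sharp$, so the induction step is complete.
\end{proof}

\subsection{Acyclic $\omega$-groupoids from convergence}

\subsubsection{Normalisation strategies}

Let $X=(X_0,X_1)$ be an abstract rewriting system, or $1$-polygraph: a directed graph whose edges are called \emph{steps}. Assume that $X$ is convergent, that is, confluent and without infinite paths. Each $x\in X_0$ then rewrites to a unique normal form $\widehat{x}$, and the two ends of a step have the same normal form.

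For each $x\neq\widehat{x}$, fix a step $\eta_x:x\to x'$ and a strict order $<$ on the steps with source $x$, with least element $\eta_x$. Define the path $\sigma_x:x\to\widehat{x}$ by $\sigma_x=\eta_x\circ_1\sigma_{x'}$ if $x\neq\widehat{x}$, and by $\sigma_x=\eps_1x$ otherwise.

\subsubsection{The polygraphs $\mathrm{C}^{(r)}(X)$}

Let $1\leq r\leq\omega$. The polygraph $\mathrm{C}^{(r)}(X)$ has a $k$-generator $A_k(f_1,\dots,f_k)$, said to have \emph{source} $x$, for each $x\in X_0$ and each chain $f_1<\dots<f_k$ of steps $f_i:x\to y_i$ of which at most $r$ differ from $\eta_x$. We identify the empty chain at $x$ with $x$, and $A_1(f)$ with $f$. For $y\in X_0$, put
\[
\gamma_0(y)=y,\qquad\gamma_1(y)=\sigma_y,\qquad
\gamma_{k+1}(y)=\Gamma_k^-\gamma_k(y)\quad(k\geq1).
\]
The faces of the generators are
\begin{equation}
\label{E:Generators}
\begin{aligned}
\partial_i^-A_k(f_1,\dots,f_k)&=A_{k-1}(f_1,\dots,f_{i-1},f_{i+1},\dots,f_k),\\
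\partial_i^+A_k(f_1,\dots,f_k)&=\gamma_{k-1}(y_i).
\end{aligned}
\end{equation}
For $k=1$ these are the source and target maps of $X$.

For $r=\omega$ we obtain the polygraph $\mathrm{C}_\omega(X)$ of all local branchings~\cite[\S5.2.2]{MMS}. For $r=1$ we obtain the polygraph $\mathrm{C}^{tr}_\omega(X)$ of~\cite[Thm.~5.3.2]{MMS}. Its only generators outside $X$ are the following squares, one for each step $f:x\to y$ different from $\eta_x$:
\[
\begin{tikzcd}[column sep=6em,row sep=3.5em]
x \ar[r,"f"] \ar[d,"\eta_x"'] \ar[dr,phantom,"{A_2(\eta_x,f)}"] & y \ar[d,"\sigma_y"]\\
x' \ar[r,"\sigma_{x'}"'] & \widehat{x}
\end{tikzcd}
\]

\begin{lemma}
The faces~\eqref{E:Generators} form squares, so $\mathrm{C}^{(r)}(X)$ is a polygraph.
\end{lemma}

\begin{proof}
Induction on $k$, using~\eqref{E:Conn} and \S\ref{SSS:Constant}, gives
\[
\partial_i^-\gamma_k(y)=\gamma_{k-1}(y)
\qquad\text{and}\qquad
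\partial_i^+\gamma_k(y)=\widehat{y}^{\,(k-1)}
\qquad(1\leq i\leq k).
\]
Let $S_i^\alpha$ be the cells prescribed by~\eqref{E:Generators}, with $k\geq2$, and let $h\neq i$. Since $\widehat{y_i}=\widehat{x}$, we get
\[
\partial_{h|i}^\beta S_i^\alpha=
\begin{cases}
A_{k-2}\big((f_t)_{t\neq h,i}\big) & \text{if }(\alpha,\beta)=(-,-),\\
\gamma_{k-2}(y_h) & \text{if }(\alpha,\beta)=(-,+),\\
\gamma_{k-2}(y_i) & \text{if }(\alpha,\beta)=(+,-),\\
\widehat{x}^{\,(k-2)} & \text{if }(\alpha,\beta)=(+,+).
\end{cases}
\]
The result is unchanged when $(i,\alpha)$ and $(h,\beta)$ are exchanged, which is~\eqref{E:Square}.
\end{proof}

The cases $r=\omega$ and $r=1$ of the next theorem are Theorems~5.2.8 and~5.3.2 of~\cite{MMS}.

\begin{theorem}
\label{T:Main}
Let $X$ be a convergent abstract rewriting system and $1\leq r\leq\omega$. Then the free $\omega$-groupoid $\mathrm{C}^{(r)}(X)^\top$ is acyclic. Two of its $0$-cells are joined by a $1$-cell if and only if they have the same normal form.
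\end{theorem}

\begin{proof}
Call a generator $a=A_k(f_1,\dots,f_k)$ with source $x$ and $k\geq0$ redundant if $x\neq\widehat{x}$ and none of the $f_i$ is $\eta_x$. Put
\[
a^\sharp=A_{k+1}(\eta_x,f_1,\dots,f_k).
\]
This is a generator, because $\eta_x$ is least and does not count towards the bound $r$. Each non-redundant generator of positive dimension arises exactly once in this way, and $\partial_1^-a^\sharp=a$. Let $b\prec a$ if the source of $a$ rewrites to that of $b$ in at least one step. This order is well-founded, since $X$ has no infinite paths.

We check condition (ii) of \S\ref{SSS:Schemes}. If $k=0$, the other face of $a^\sharp=\eta_x$ is $x'$, which is a normal form or satisfies $x'\prec x$. If $k\geq1$, the other negative faces of $a^\sharp$ are chains containing $\eta_x$, so they are non-redundant. The positive faces are of the form $\gamma_k(y)$. For $k=1$ such a cell is a degeneracy or a composite of non-redundant steps $\eta_w$, and for $k\geq2$ it is a connection. We thus have a collapsing scheme, and Theorem~\ref{T:Collapse} gives acyclicity.

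Finally, $1$-cells are zigzags of steps, so their two ends have the same normal form. Conversely, if $\widehat{x}=\widehat{y}$, then $\sigma_x\circ_1R_1\sigma_y$ joins $x$ to $y$.
\end{proof}

In~\cite{MMS}, the case $r=1$ is derived by replacing the higher generators with \emph{thin} cells, that is, composites of degeneracies and connections. This replacement is now a consequence.

\begin{corollary}
There is a functor $\rho:\mathrm{C}^{(\omega)}(X)^\top\to\mathrm{C}^{(1)}(X)^\top$ that fixes the generators of $\mathrm{C}^{(1)}(X)$. All cells of dimension at least $3$ in its target are thin.
\end{corollary}

\begin{proof}
Both $\omega$-groupoids have the same cells in dimensions $0$ and $1$. Let $\rho$ fix these cells and the generators $A_2(\eta_x,f)$. Send each remaining generator $a$, in order of increasing dimension, to a filler of $\rho(\partial a)$, which exists by Theorem~\ref{T:Main}.

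For $k\geq3$, all $k$-cells of the target lie in $\langle\varnothing\rangle$, so it suffices to see that $R_i$ preserves thin cells. By Appendix~\ref{A:Axioms}, $R_i$ sends a composite to a composite of $R_i$-inverses, a degeneracy to a degeneracy, and $\Gamma_l^\alpha e$ to a connection if $i\notin\{l,l+1\}$. If $i\in\{l,l+1\}$, then $d=\Gamma_l^+e\circ_i\Gamma_l^-e$ is a degeneracy, so $R_i\Gamma_l^+e=\Gamma_l^-e\circ_iR_id$ and $R_i\Gamma_l^-e=R_id\circ_i\Gamma_l^+e$ are thin.
\end{proof}

\subsubsection{Example}

Take the system of~\cite[\S5.3]{MMS}, with steps $f_i:x\to y_i$ and $g_i:y_i\to z$ for $i=1,2,3$, and with $f_1<f_2<f_3$. The pairing $a\mapsto a^\sharp$ on $\mathrm{C}^{(1)}(X)$ is
\[
x\mapsto f_1,\qquad y_i\mapsto g_i,\qquad
f_2\mapsto A_2(f_1,f_2),\qquad f_3\mapsto A_2(f_1,f_3),
\]
and only $z$ is unpaired. The polygraph $\mathrm{C}^{(\omega)}(X)$ has exactly one further pair, namely $A_2(f_2,f_3)\mapsto A_3(f_1,f_2,f_3)$.

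\subsection{Concluding remarks}

The proof uses the positive faces of the generators only through condition (ii) of \S\ref{SSS:Schemes}. In the case $r=1$, the confluence diagrams therefore need not be normalising. One may close each branching $(\eta_x,f)$ by any two rewriting paths with a common target. All steps on these paths start at proper reducts of $x$, so they belong to $Y_f$. The same pairing and the same order then form a collapsing scheme, and the free $\omega$-groupoid is again acyclic.

\appendix

\section{Appendix: the remaining axioms}
\label{A:Axioms}

Besides the groupoid laws in each direction and equations~\eqref{E:Faces}--\eqref{E:Conn}, an $\omega$-groupoid satisfies the following axioms~\cite[\S2]{ABS}. Degeneracies and connections satisfy
\[
\eps_i\eps_j=\eps_{j+1}\eps_i\quad(i\leq j),\qquad
\Gamma_i^\alpha\Gamma_j^\beta=\Gamma_{j+1}^\beta\Gamma_i^\alpha\quad(i<j),\qquad
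\Gamma_i^\alpha\Gamma_i^\alpha=\Gamma_{i+1}^\alpha\Gamma_i^\alpha,
\]
\[
\Gamma_i^\alpha\eps_j=\eps_{j+1}\Gamma_i^\alpha\quad(i<j),\qquad
\Gamma_i^\alpha\eps_i=\eps_i\eps_i,\qquad
\Gamma_i^\alpha\eps_j=\eps_j\Gamma_{i-1}^\alpha\quad(i>j).
\]
Compositions satisfy, whenever they are defined,
\[
(a\circ_ib)\circ_j(c\circ_id)=(a\circ_jc)\circ_i(b\circ_jd)\quad(i\neq j),
\]
\[
\eps_i(a\circ_jb)=
\begin{cases}
\eps_ia\circ_{j+1}\eps_ib&\text{if }i\leq j,\\
\eps_ia\circ_j\eps_ib&\text{if }i>j,
\end{cases}
\qquad
\Gamma_i^\alpha(a\circ_jb)=
\begin{cases}
\Gamma_i^\alpha a\circ_{j+1}\Gamma_i^\alpha b&\text{if }i<j,\\
\Gamma_i^\alpha a\circ_j\Gamma_i^\alpha b&\text{if }i>j,
\end{cases}
\]
\begin{align*}
\Gamma_i^-(a\circ_ib)&=(\Gamma_i^-a\circ_i\eps_{i+1}b)\circ_{i+1}(\eps_ib\circ_i\Gamma_i^-b),
&\Gamma_i^+a\circ_i\Gamma_i^-a&=\eps_{i+1}a,\\
\Gamma_i^+(a\circ_ib)&=(\Gamma_i^+a\circ_i\eps_ia)\circ_{i+1}(\eps_{i+1}a\circ_i\Gamma_i^+b),
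&\Gamma_i^+a\circ_{i+1}\Gamma_i^-a&=\eps_ia.
\end{align*}

\end{document}
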